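# An elementary proof of André–Oort for special subvarieties with bounded test invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Chen proved the André–Oort conjecture for sequences of special subvarieties of a mixed Shimura variety with bounded test invariants. We give a short proof that uses no ergodic theory, o-minimality, functional transcendence or canonical models. The main point is that the stabiliser of an analytic germ, at a fixed point of an algebraic group action, is an algebraic subgroup. Together with Borel density, this replaces the theorems of Ratner and Mozes–Shah.

## 1. Introduction

### The theorem

Let $(P,Y)$ be a connected mixed Shimura datum and $K\subset P(\mathbb A_f)$ a compact open subgroup. Put $\Gamma=P(\mathbb Q)_+\cap K$ and $M=\Gamma\backslash Y$. A mixed Shimura variety is a finite disjoint union of varieties of this form, so it suffices to treat $M$.

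A special subvariety $M'\subset M$ is the image of $Y'$ for a connected subdatum $(P',Y')$. We always take $P'$ *minimal*, meaning that it is the smallest $\mathbb Q$-subgroup through which all points of $Y'$ factor. A *centre* of $M'$ is the connected centre $C$ of a Levi $\mathbb Q$-subgroup of such a $P'$.

Let $D(C)$ be the absolute discriminant of the splitting field of $C$, and put
$$i_p(C)=[\,C(\mathbb Q_p)^{\max}:C(\mathbb Q_p)\cap K\,],$$
where "max" denotes the maximal compact subgroup. For a fixed constant $b>0$, the *test invariant* is
$$\tau(M')=\min_C\ \log D(C)\prod_{p:\ i_p(C)>1}\max\{1,\ b\,i_p(C)\},$$
the minimum being over the centres of $M'$.

This is the definition in the last section of [Ch]. There $K=K_W\rtimes K_G$, the centres are written $wTw^{-1}$, and the group $K_G(w)$ consists of the $g\in G(\mathbb A_f)$ with $wgw^{-1}\in K$.

**Theorem 1** (the main theorem of [Ch]). *If $(M_n)$ is a sequence of special subvarieties with $\tau(M_n)$ bounded, then the Zariski closure of $\bigcup M_n$ is a finite union of special subvarieties.*

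We prove it in the following form.

**Theorem 2.** *Let $Z\subset M$ be a closed complex analytic subset and $\mathcal F$ a family of special subvarieties contained in $Z$. Assume one of the following.*

*(a) There is an integer $B$ such that each member of $\mathcal F$ has a centre $C$ with $D(C)\le B$ and $i_p(C)\le B$ for all $p$.*

*(b) $Z$ is algebraic, and each member of $\mathcal F$ has a $\mathbb Q$-split centre.*

*Then there are finitely many special subvarieties contained in $Z$ such that each member of $\mathcal F$ lies in one of them.*

To deduce Theorem 1, let $Z$ be the Zariski closure and suppose $\tau(M_n)\le c$. The $M_n$ with split centre fall under (b). For the others $D(C)\ge3$. A minimising centre then has $D(C)\le e^c$ and $i_p(C)\le\max(1,c/b)$, so they fall under (a).

### Previous proofs

Chen follows Clozel–Ullmo [CU] and Ullmo–Yafaev [UY], who treated the pure case. His proof uses Ratner's measure classification through Mozes–Shah [MS], Dani–Margulis non-divergence, and the finiteness theorem for tori in [UY, §3]. It also needs torsion estimates, for which $(P,Y)$ is assumed to embed in the product of an adjoint datum and data of Siegel type.

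The strongest known result is the full André–Oort conjecture for mixed Shimura varieties, due to Pila–Shankar–Tsimerman [PST] together with Gao [Ga1, Ga2]. It contains Theorem 1. It rests on o-minimal point counting, the Ax–Lindemann theorem and deep height bounds.

The geometric step also has other proofs, in varying generality:

- Ullmo [Ul] and Gao [Ga1] use o-minimality and Ax–Lindemann.
- Daw [Da] uses Prasad's volume formula and Hecke correspondences; see also [DJK].
- Richard–Ullmo [RU] use Ratner theory and o-minimality.
- Baldi–Urbanik [BU] use Ax–Schanuel.

### What is new

Our contribution is the proof. It assumes none of the results above. Its only inputs are the classical facts in §2 and textbook material on analytic sets, algebraic groups and number fields. There are three steps.

1. A local argument with analytic germs replaces equidistribution (§3). This is the main new step. Its conclusion has the same shape as the one obtained dynamically in [RU].
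2. Each centre is topologically generated, in the Zariski topology, by one matrix with bounded denominators (§4). This replaces both the finiteness theorem of [UY] and the torsion estimates.
3. The subvarieties all meet a fixed compact set (§5). This step is known in substance, and we include a short complete proof.

No embedding hypothesis on $(P,Y)$ and no product hypothesis on $K$ is needed.

Case (b) is needed for Theorem 1 as stated, because a split centre gives $\tau=0$ whatever the indices $i_p$ are. For example, all torsion points of $\mathbb G_m^r$ have $\tau=0$. The reduction in [Ch] divides by $\log D(C)$ and does not cover this case. If $\log D$ is read as $\max(1,\log D)$, then §6.2 can be omitted.

We do not reprove Chen's auxiliary results on convergence of measures.

Some of the ideas have precedents. Zeghib [Ze] studied invariant submanifolds of homogeneous flows through their infinitesimal data. Filip–Fisher–Lowe [FFL] exploit the analyticity of the set of totally geodesic germs. Bounding the weights of the central cocharacter, as in §4, is an idea from [UY, §2]. Lemma 5 is due to Margulis and Dani, and its proof is a measure-free form of the flag induction of Kleinbock–Margulis [KM].

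## 2. Conventions and classical facts

All data and subdata are connected. Let $W$ be the unipotent radical of $P$ and $U\subset W$ its weight $-2$ part. Gothic letters denote complex Lie algebras. For a $\mathbb Q$-subgroup $Q\subset P$ put
$$Q^\natural=Q(\mathbb R)^+\,(Q\cap U)(\mathbb C).$$

Thus $Y$ is a $P^\natural$-conjugacy class of homomorphisms $y:\mathbb S_{\mathbb C}\to P_{\mathbb C}$ that are real modulo $U$. An element $y(t)$ acts on Hodge type $(p,q)$ by $t^{-p}\bar t^{-q}$. The axioms are as follows.

- The Hodge types are $(-1,-1)$ on $\mathfrak u$; $(-1,0),(0,-1)$ on $\mathfrak w/\mathfrak u$; and $(-1,1),(0,0),(1,-1)$ on $\mathfrak p/\mathfrak w$.
- $\theta_y=\operatorname{Ad}y(i)$ induces a Cartan involution of $(P/W)^{\rm ad}$, which has no compact $\mathbb Q$-factor.
- The connected centre of $P/W$ acts on $U$ and $W/U$ through a torus isogenous to the product of a split and a compact $\mathbb Q$-torus.

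For (F1)–(F3) see [Pi, Chs. 1–3, 9] or [Ga1, §§2, 4]. For Levi subgroups see [PR, Thm. 2.3].

**(F1) Levi subgroups.** Every reductive $\mathbb Q$-subgroup of a connected linear $\mathbb Q$-group can be conjugated into a given Levi $\mathbb Q$-subgroup by a rational point of the unipotent radical. If $P=W\rtimes G$, the points of $Y$ factoring through $G$ are real and form a pure subdatum $(G,X)$. The group $P^{\rm der}=W\rtimes G^{\rm der}$ centralises $U$, and $(P^{\rm der})^\natural$ is transitive on $Y$.

**(F2) Borel embedding.** The Hodge filtration identifies $Y$ with an open subset of a $P(\mathbb C)$-orbit $\check Y$ of filtrations. For a subdatum $(P',Y')$ and $y\in Y'$, the set $Y'$ is open in $P'(\mathbb C)y$.

**(F3) Torus action.** For neat $\Gamma$, the algebraic torus $(\Gamma\cap U)\backslash U(\mathbb C)$ acts algebraically on $M$.

**(F4) Hodge loci are special.** If $y\in Y$ factors through a connected $\mathbb Q$-subgroup $Q$, then $Q^\natural y$ is the domain of a subdatum.

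Indeed, the image $\bar Q$ of $Q$ in $P/W$ is stable under $\theta_y$, hence reductive. Its centre is fixed by $\theta_y$, hence compact modulo the centre of $P/W$. The Hodge types are inherited from $\mathfrak p$. Finally, $y$ projects trivially to the compact $\mathbb Q$-factors of $\bar Q^{\rm ad}$, so these can be removed without changing the orbit.

**(F5) Borel density.** For a subdatum $(P',Y')$ and $H=P'^{\rm der}$, the group $\Gamma\cap H(\mathbb R)^+$ is Zariski dense in $H$. See [PR, Thm. 4.10]; the unipotent part is elementary.

**(F6) Reduction theory** ([BHC, §6], [Bo, §§8–9]).

1. The real points of a unipotent $\mathbb Q$-group are compact modulo any arithmetic subgroup.
2. In a rational representation of a reductive $\mathbb Q$-group, the points of a lattice lying on a closed orbit form finitely many classes under any arithmetic subgroup preserving the lattice.
3. (Mahler's criterion.) Let $H$ be a semisimple $\mathbb Q$-group, $\Lambda$ a lattice in its rational Lie algebra, and $\varepsilon>0$. Fix a norm. The set of $g\in H(\mathbb R)^+$ such that all nonzero vectors of $\operatorname{Ad}(g)^{-1}\Lambda$ have norm at least $\varepsilon$ is compact modulo any arithmetic subgroup acting on the left.

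We write $\tilde Z$ for the preimage of $Z$ in $Y$.

## 3. Rigidity

**Proposition 3.** *Let $(P_n,Y_n)$ be subdata with $Y_n\subset\tilde Z$, and let $y_n\in Y_n$ converge to $y\in Y$. Put $H_n=P_n^{\rm der}$. After passing to a subsequence, the connected $\mathbb Q$-groups $N$ generated by all the $H_n$, and $Q$ generated by all the $P_n$, satisfy:*

1. *$N^\natural y_n\subset\tilde Z$ for all $n$;*
2. *$y_n\in Q^\natural y$ for all large $n$.*

*Proof.* **Step 1: subdata as linear sections.** For $x\in Y$, let $\mu_x\in\mathfrak p$ be the derivative of its Hodge cocharacter. All $\mu_x$ lie in one adjoint orbit $O$ of $P(\mathbb C)$. Filtering by eigenvalues gives an equivariant holomorphic map $\phi:O\to\check Y$ with $\phi(\mu_x)=x$. Put
$$\Omega=\phi^{-1}(Y),\qquad \mathcal Z=\phi^{-1}(\tilde Z),\qquad z_n=\mu_{y_n},\qquad z_\infty=\mu_y .$$
Then $\Omega$ is open in $O$, and $\mathcal Z$ is a closed $\Gamma$-invariant analytic subset of $\Omega$.

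Let $\mathfrak l\subset\mathfrak p$ be any Lie subalgebra and let $z\in\Omega\cap\mathfrak l$. The operator $\operatorname{ad}z$ is semisimple with eigenvalues in $\{0,\pm1\}$, and it preserves $\mathfrak l$. Hence
$$T_z\Omega\cap\mathfrak l=[\mathfrak p,z]\cap\mathfrak l=[\mathfrak l,z].$$
The dimension of this space is $\operatorname{tr}((\operatorname{ad}z)^2|_{\mathfrak l})$, so it is locally constant in $(z,\mathfrak l)$.

By the implicit function theorem, $\Omega\cap\mathfrak l$ lies near $z$ in a manifold of this dimension. It also contains the points $e^\xi z$ for small $\xi\in\mathfrak l$. Therefore:

$(*)$ $\ \Omega\cap\mathfrak l$ is a manifold, and the points $e^\xi z$ with $\xi\in\mathfrak l$ small fill a neighbourhood of $z$ in it.

The limit $y$ factors through $Q$. So assertion 2 follows, for any subsequence, from $(*)$ with $\mathfrak l=\mathfrak q$ and $z=z_\infty$, together with (F4) and (F2).

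Call $(z,\mathfrak l)$ *good* if the connected component of $\Omega\cap\mathfrak l$ through $z$ lies in $\mathcal Z$. By analytic continuation, it suffices that a neighbourhood of $z$ in this component does. Goodness is $\Gamma$-invariant. Each $(z_n,\mathfrak p_n)$ is good, by $(*)$ and (F2).

**Step 2: the analytic set of good subalgebras.** Pass to a subsequence such that $\mathfrak p_n\to\mathfrak p_\infty$ in a Grassmannian of $\mathfrak p$. Subalgebras form a closed subvariety $\mathcal L$ of this Grassmannian. Let $d$ be the dimension of $\Omega\cap\mathfrak p_\infty$ at $z_\infty$.

Choose $\dim\Omega-d$ linear forms that vanish on $\mathfrak l$, depend holomorphically on $\mathfrak l$ near $\mathfrak p_\infty$, and are independent on $T_{z_\infty}\Omega$. There are neighbourhoods $\mathcal U\subset\Omega$ of $z_\infty$ and $\mathcal V\subset\mathcal L$ of $\mathfrak p_\infty$ such that, for $\mathfrak l\in\mathcal V$, their common zero set $\Sigma_{\mathfrak l}\subset\mathcal U$ is a graph over a fixed $d$-dimensional ball. This graph depends holomorphically on $\mathfrak l$.

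Take these neighbourhoods small. If $\mathcal U\cap\mathfrak l$ is nonempty, then by Step 1 it is a closed $d$-dimensional submanifold of $\Sigma_{\mathfrak l}$, so it equals $\Sigma_{\mathfrak l}$. Put
$$S=\{\mathfrak l\in\mathcal V:\ \Sigma_{\mathfrak l}\subset\mathfrak l\cap\mathcal Z\}.$$
Each point of the ball imposes an analytic condition on $\mathfrak l$, so $S$ is a closed analytic subset of $\mathcal V$. For $\mathfrak l\in\mathcal V$ and $z\in\mathcal U\cap\mathfrak l$, the pair $(z,\mathfrak l)$ is good if and only if $\mathfrak l\in S$.

The irreducible components of $S$ are locally finite. After passing to a subsequence, all $z_n$ lie in $\mathcal U$ and all $\mathfrak p_n$ lie in one irreducible component $S_0$ of $S$.

**Step 3: $\Gamma\cap H_n(\mathbb R)^+$ preserves the germ of $S$ at $\mathfrak p_n$.** Note that $H_n$ fixes the point $\mathfrak p_n$ of the Grassmannian. Write a given $\gamma\in\Gamma\cap H_n(\mathbb R)^+$ as $e^{\xi_k}\cdots e^{\xi_1}$ with $\xi_j\in\operatorname{Lie}H_n(\mathbb R)$. Flowing along $\xi_1,\dots,\xi_k$ in turn gives a path in $\Omega$ from $z_n$ to $\gamma z_n$.

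Let $\mathfrak l\in S$ be close enough to $\mathfrak p_n$. Choose $z\in\Sigma_{\mathfrak l}$ close to $z_n$, and $\xi_j'\in\mathfrak l$ close to $\xi_j$. The corresponding path from $z$ lies in $O\cap\mathfrak l$. By continuity it stays in $\Omega$ and ends at a point $z'\in\gamma\,\mathcal U$.

Since $(z,\mathfrak l)$ is good, so is $(z',\mathfrak l)$, and hence so is $(\gamma^{-1}z',\gamma^{-1}\mathfrak l)$. This last pair lies in $\mathcal U\times\mathcal V$. Thus $\gamma^{-1}\mathfrak l\in S$.

**Step 4: Borel density.** Let $(\mathcal O,\mathfrak m)$ be the analytic local ring of the Grassmannian at $\mathfrak p_n$, and let $I\subset\mathcal O$ be the ideal of $S$. The group $H_n(\mathbb C)$ acts algebraically on each finite-dimensional space $\mathcal O/\mathfrak m^k$. By Step 3 and (F5), it preserves the image of $I$, and therefore so does $\mathfrak h_n$.

Krull's theorem gives $I=\bigcap_k(I+\mathfrak m^k)$. So the vector fields $\xi\in\mathfrak h_n$ satisfy $\xi I\subset I$, and they are tangent to $S$ near $\mathfrak p_n$.

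The manifold $S_0\cap S_{\rm reg}$ is connected and dense in $S_0$. By the identity theorem, $\mathfrak h_n$ is tangent to it everywhere. This holds for every $n$, and the $\mathfrak h_n$ generate the Lie algebra $\mathfrak n$. Hence all of $\mathfrak n$ is tangent to it.

Consequently, if a holomorphic germ $f$ vanishes on $S_0$, so does $\xi^kf$ for all $\xi\in\mathfrak n$ and all $k$. Taylor's formula gives $e^\xi\mathfrak p_n\in S_0$ for small $\xi\in\mathfrak n$. Therefore
$$e^\xi z_n\in\mathcal U\cap e^\xi\mathfrak p_n\subset\mathcal Z .$$
So $gy_n\in\tilde Z$ for $g\in N^\natural$ near $1$. By analytic continuation this holds on the whole connected group $N^\natural$. ∎

## 4. Finitely many centres

**Proposition 4.** *The centres $C$ with $D(C)\le B$ and $i_p(C)\le B$ for all $p$ lie in finitely many $\Gamma$-conjugacy classes.*

*Proof.* Embed $P\subset\mathrm{GL}_m$ so that $K\subset\mathrm{GL}_m(\hat{\mathbb Z})$. By Hermite's theorem, one Galois number field $F\subset\mathbb C$ splits all the tori in question. Below, $\sigma$ runs over $\operatorname{Gal}(F/\mathbb Q)$, and "fixed" means independent of $C$.

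**A cocharacter with bounded weights.** Let $C$ be the connected centre of a Levi subgroup $L$ of $P'$, and let $x\in Y'$ factor through $L$. Write $\mu_x=\zeta+\eta$ with $\zeta\in\mathfrak c$ and $\eta\in\operatorname{Lie}L^{\rm der}_{\mathbb C}$.

On each eigenspace of $\zeta$ in $\mathbb C^m$, the trace of $\eta$ is zero. So each eigenvalue of $\zeta$ is an average of at most $m$ eigenvalues of $\mu_x$, and those are fixed integers. Thus $m!\,\zeta$ is the derivative of a cocharacter $\lambda$ of $C_F$ whose weights on $\mathbb C^m$ lie in a fixed interval $[-a,a]$.

The conjugates $\lambda^\sigma$ generate a $\mathbb Q$-subtorus $C'\subset C$. The point $x$ factors through the normal subgroup $P'^{\rm der}C'$ of $P'$, hence so does all of $Y'$. Since $P'$ is minimal, $C'=C$.

**A generator with bounded denominators.** Fix distinct primes $\ell_1,\ell_2$ that split completely in $F$. Fix $t_j\in F$ generating a positive power of a prime ideal above $\ell_j$. For each $j$, the conjugates $\sigma(t_j)$ are multiplicatively independent. Put
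$$s_j=\Big(\prod_\sigma\lambda^\sigma(\sigma t_j)\Big)^{B!}\in C(\mathbb Q),\qquad j=1,2 .$$
A character of $C$ that kills $s_1$ is orthogonal to every $\lambda^\sigma$, hence trivial. So $s_1$ generates a Zariski dense subgroup of $C$.

For $p\ne\ell_j$, the product in brackets has unit eigenvalues at $p$, so it lies in $C(\mathbb Q_p)^{\max}$. As $i_p(C)\le B$, its $B!$-th power lies in $C(\mathbb Q_p)\cap K$. Hence $s_j$ has entries in $\mathbb Z[1/\ell_j]$.

In a basis diagonalising $C$, corresponding diagonal entries of $s_1$ and $s_2$ have the form $\chi(t_1)$ and $\chi(t_2)$, where
$$\chi(t)=\prod_\sigma\sigma(t)^{B!\,k_\sigma},\qquad k_\sigma\in\mathbb Z\cap[-a,a].$$
These $\chi$ form a fixed finite set, and their values at $t_2$ are distinct. Interpolation gives a fixed $f\in F[X]$ with $f(\chi(t_2))=\chi(t_1)$ for all of them. Then $s_1=f(s_2)$.

Fix an integer $e\ge1$ with $ef\in\mathcal O_F[X]$. The entries of $es_1$ lie in $\mathbb Z[1/\ell_1]\cap\mathcal O_F[1/\ell_2]=\mathbb Z$.

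**Finiteness.** The elements $s=s_1$ are semisimple, lie in $e^{-1}\mathrm M_m(\mathbb Z)$, and have eigenvalues in a fixed finite set. It remains to see that they lie in finitely many $\Gamma$-conjugacy classes.

Fix $P=W\rtimes G$, and write $s=w\bar sw^{-1}$ with $w\in W(\mathbb Q)$ and $\bar s\in G(\mathbb Q)$. The projection $s\mapsto\bar s$ is polynomial in the entries of $s$ and $\det(s)^{-1}$, so $\bar s$ has bounded denominators. It lies in one of finitely many semisimple conjugacy classes of $G(\mathbb C)$, and these are closed in $\mathrm M_m(\mathbb C)$.

By (F6.2), conjugation by $\Gamma\cap G$ puts $\bar s$ in a fixed finite set. By (F6.1), a further conjugation by $\Gamma\cap W$ puts $w$ in a fixed compact set. Now $s$ lies in a fixed bounded subset of $e^{-1}\mathrm M_m(\mathbb Z)$, which is finite. ∎

## 5. Non-divergence

The covolume of a subgroup of a Euclidean lattice is taken in its real span.

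**Lemma 5.** *For each $d$ there is $\varepsilon>0$ with the following property. Let $\Lambda$ be a lattice in a $d$-dimensional Euclidean space, and let $\xi$ be a nilpotent endomorphism of that space. Suppose no subgroup of $\Lambda$ of covolume $<1$ spans a $\xi$-stable subspace. Then for some $t\in\mathbb R$, all nonzero vectors of $e^{t\xi}\Lambda$ have norm at least $\varepsilon$.*

*Proof.* For a saturated subgroup $\Delta\subset\Lambda$, put $p_\Delta(t)=\operatorname{covol}(e^{t\xi}\Delta)^2$, with $p_0=1$. This is a positive polynomial of degree at most $2d^2$. For each $t$, only finitely many $\Delta$ have $p_\Delta(t)<1$. If $p_\Delta(0)<1$, then $p_\Delta$ is nonconstant by hypothesis. So on some compact interval every $p_\Delta$ has maximum at least $1$.

There is $c=c(d)\in(0,1)$ with the following property. For every nonnegative polynomial $p$ of degree at most $2d^2$, every compact interval $I$ has a compact subinterval $J$ such that
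$$\min_Jp\ge c\max_Ip,\qquad \max_Jq\ge c\max_Iq\ \text{ for all such polynomials }q.$$
To see this, rescale $I$ to $[0,1]$ and use the equivalence of norms on polynomials of bounded degree. A bound on $p'$ gives $p\ge\frac12\max_Ip$ on an interval $J$ of fixed length. Interpolation on $J$ gives the second inequality.

Consider a chain of saturated subgroups, consisting of $0$ and $j$ others, together with a compact interval $I=[\alpha,\beta]$, such that:

- (i) $c^j\le p_\Delta\le1$ on $I$ for each $\Delta$ in the chain;
- (ii) $\max_Ip_\Delta\ge c^j$ for each saturated $\Delta$ comparable under inclusion with all members of the chain.

Such data exist for $j=0$, and always $j\le d$. Take $j$ maximal, and then decrease $\beta$ as far as (ii) permits.

Suppose $\beta>\alpha$. Only finitely many $\Delta$ in (ii) have $p_\Delta(\alpha)<c^j$. By minimality of $\beta$, one of them has $\max_Ip_\Delta=c^j$. By (i) it is not in the chain. Adding it to the chain and passing to the subinterval $J$ for $p_\Delta$ contradicts the maximality of $j$. So $\beta=\alpha$.

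Given $0\ne v\in\Lambda$, let $\Delta$ be the largest member of the chain not containing $v$. The saturation $\Delta'$ of $\Delta+\mathbb Zv$ is comparable with all members. Hence
$$c^d\le p_{\Delta'}(\alpha)\le p_\Delta(\alpha)\,\|e^{\alpha\xi}v\|^2\le\|e^{\alpha\xi}v\|^2 .\qquad∎$$

**Proposition 6.** *Let $(P_n,Y_n)$ be subdata, with Levi subgroups $L_n$ having connected centres $C_n$. Suppose that either (a) all $C_n$ equal one torus $C$, or (b) all $C_n$ are split. Then there are $y_n\in Y_n$ factoring through $L_n$, and $\gamma_n\in\Gamma$, such that $(\gamma_ny_n)$ is relatively compact in $Y$. In case (a), the $\gamma_n$ can be chosen to centralise $C$.*

*Proof.* **Reduction to the pure case.** In case (a), choose a Levi subgroup $G\supset C$ of $P$. Let $R$ and $W^*$ be the centralisers of $C$ in $G$ and $W$. In case (b), choose any $G$ and put $R=G$ and $W^*=W$. In both cases $R$ is connected reductive and $L_n\subset W^*\rtimes R$.

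Write $L_n=w_nG_nw_n^{-1}$ with $w_n\in W^*(\mathbb Q)$ and $G_n\subset R$. The points of $Y_n$ factoring through $L_n$ form a set $w_nX_n$, where $(G_n,X_n)$ is a subdatum of $(G,X)$.

The connected centre of $G_n$ is central in $R$. This is clear in case (a). In case (b), its image in $G^{\rm ad}$ is split and is fixed pointwise by a Cartan involution, so it is trivial.

By (F6.1) for $W^*$, it suffices to find points $x_n\in X_n$ that are relatively compact modulo $\Gamma\cap R$.

All the $X_n$ lie in one $R^{\rm der}(\mathbb R)^+$-orbit. Indeed, let $x,x'\in X$ factor through $R$. The Cartan decomposition gives $x'=e^\eta x$ with $\eta\in\operatorname{Lie}G^{\rm der}(\mathbb R)$ and $\theta_x\eta=-\eta$. Then $e^{2\eta}=x'(i)x(i)^{-1}\in R(\mathbb R)$. As $\eta$ is diagonalisable with real eigenvalues, $\eta\in\operatorname{Lie}R(\mathbb R)$. The centre of $R$ fixes $x$, which proves the claim.

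**Applying Lemma 5.** Let $E=\operatorname{Lie}R^{\rm der}(\mathbb R)$. Fix a rational lattice $\Lambda\subset E$ on which the Killing form $\kappa$ is integral. Each $x$ in the orbit above defines a Euclidean norm $\|v\|_x^2=-\kappa(v,\theta_xv)$, and $\|v\|_{gx}=\|g^{-1}v\|_x$. By (F6.3), it suffices to find $x_n\in X_n$ with $\|v\|_{x_n}\ge\varepsilon$ for all nonzero $v\in\Lambda$.

Fix $n$ and $x\in X_n$. Suppose $\Delta\subset\Lambda$ spans a $G_n^{\rm der}$-stable subspace. The connected centre of $G_n$ acts trivially on $E$, so this subspace is $G_n$-stable and hence $\theta_x$-stable. The squared covolume of $\Delta$ is then $|\det(\kappa|_\Delta)|$, a positive integer.

So for each of the finitely many saturated $\Delta$ of covolume $<1$, the stabiliser of its span is a proper rational subalgebra of $\operatorname{Lie}G_n^{\rm der}$.

Choose a nilpotent $\xi\in\operatorname{Lie}G_n^{\rm der}(\mathbb R)$ with nonzero component in every noncompact simple factor. Its conjugates span the sum of these factors. That sum lies in no proper rational subspace, since $G_n^{\rm der}$ has no compact $\mathbb Q$-factor. So a generic $G_n^{\rm der}(\mathbb R)^+$-conjugate of $\xi$ lies in none of the finitely many stabilisers. Replace $\xi$ by such a conjugate.

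Lemma 5, applied to $\operatorname{ad}\xi$, gives $t$ such that $x_n=e^{-t\xi}x$ has the required property. ∎

## 6. Proof of Theorem 2

Suppose the conclusion fails. The special subvarieties contained in $Z$ are countable. Enumerate them, and choose $M_n\in\mathcal F$ contained in none of the first $n$. We obtain a contradiction by finding one special subvariety in $Z$ that contains $M_n$ for infinitely many $n$. We may pass to subsequences freely.

Let $(P_n,Y_n)$ define $M_n$, with a Levi subgroup $L_n$ whose connected centre $C_n$ is as in the hypothesis. Conjugating these objects by $\Gamma$ does not change $M_n$.

In case (a), Proposition 4 lets us assume that all $C_n$ equal one torus $C$. In both cases, Proposition 6 then lets us assume that there are points $y_n\in Y_n$, factoring through $L_n$, with $y_n\to y\in Y$.

Apply Proposition 3 to obtain $N$ and $Q$. Keeping these groups fixed, discard finitely many terms. By (F1), for all $n$,
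$$Y_n=H_n^\natural y_n\subset N^\natural y_n\subset\tilde Z,\qquad Q^\natural y_n=Q^\natural y. \tag{1}$$

### 6.1. Case (a)

We have $P_n=H_nC$. The torus $C$ normalises each $H_n$, so $Q=NC$ and $Q^\natural=N^\natural C(\mathbb R)^+$. Since $C$ fixes $y_n$, (1) gives
$$Y_n\subset Q^\natural y=N^\natural y_n\subset\tilde Z .$$
By (F4), the image of $Q^\natural y$ is special. It lies in $Z$ and contains every $M_n$. ∎

### 6.2. Case (b)

Let $\omega_n$ be the restriction of $y_n$ to $\mathbb G_m\subset\mathbb S$. It takes values in the split torus $C_n$, so it is defined over $\mathbb Q$. The circle $\mathbb S^1$ maps trivially to the split torus $P_n/H_n$, so $y_n(\mathbb S^1)\subset H_n$. Minimality of $P_n$ now gives $C_n=\omega_n(\mathbb G_m)$.

**$N$ is normal in $Q$.** Fix $n$. Let $\mathfrak p=\mathfrak g'\oplus\mathfrak v\oplus\mathfrak u$ be the grading by weights $0,-1,-2$ defined by $\omega_n$. Since $\omega_n(-1)\in y_n(\mathbb S^1)\subset N$, we have
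$$\mathfrak n=\mathfrak e\oplus(\mathfrak n\cap\mathfrak v),\qquad\text{where }\ \mathfrak e=\mathfrak n\cap(\mathfrak g'\oplus\mathfrak u).$$
The projection $\bar{\mathfrak n}$ of $\mathfrak n$ to $\mathfrak g'$ is generated by semisimple algebras. It is therefore perfect, and it centralises $\mathfrak u$ by (F1). Thus $[\mathfrak e,\mathfrak e]=\bar{\mathfrak n}$, so $\bar{\mathfrak n}\subset\mathfrak n$ and $\mathfrak n$ is graded. Hence $P_n=H_nC_n$ normalises $N$. This holds for every $n$, including those we discarded.

**The orbits $N^\natural y_n$ differ by elements of $U(\mathbb Q)$.** The group $y_1(\mathbb S^1)\subset N$ acts trivially on $\mathfrak q/\mathfrak n$. So this quotient has only the types $(0,0)$ and $(-1,-1)$, and
$$\mathfrak q=\mathfrak n+(\mathfrak q\cap\mathfrak u)+\mathfrak q^{0,0}.$$
The first two summands are ideals. The last is defined over $\mathbb R$ and centralises $y_1$. By (1), it follows that $y_n\in u_nN^\natural y_1$ for some $u_n\in(Q\cap U)(\mathbb C)$.

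In $Q/N$ we then have $\omega_n=u_n\omega_1u_n^{-1}$. Since $\omega_1(2)$ acts on $U$ as multiplication by $4$, this gives $\omega_n(2)\omega_1(2)^{-1}=u_n^{-3}$ in $Q/N$. So $u_n$ is rational modulo $N\cap U$, and we may take $u_n\in U(\mathbb Q)$. As $N$ centralises $U$,
$$Y_n\subset N^\natural y_n=u_nN^\natural y_1\subset\tilde Z. \tag{2}$$

**Torsion points in a torus.** Replace $\Gamma$ by a neat congruence subgroup and $Z$ by its preimage. This is harmless, since special subvarieties of the cover map onto special subvarieties. The $u_n$ define torsion points $t_n$ of $\mathbb T=(\Gamma\cap U)\backslash U(\mathbb C)$. We need the torsion case of Laurent's theorem [La], and recall its standard short proof.

Among cosets of subtori containing $t_n$ for infinitely many $n$, choose one of least dimension. Pass to the corresponding subsequence, and use its first term as the base point $y_1$ in (2). The coset is then a subtorus $\mathbb T'$. By minimality, for each nontrivial character $\chi$ of $\mathbb T'$, the order of $\chi(t_n)$ tends to infinity.

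Suppose the $t_n$ are not Zariski dense in $\mathbb T'$. Then a nonzero Laurent polynomial $f$ on $\mathbb T'$, with algebraic coefficients, vanishes at all of them. Taking a norm and dividing by one term, we may assume that $f$ has rational coefficients and constant term $1$.

The mean of the primitive $k$-th roots of unity has absolute value at most $1/\varphi(k)$. So the mean of the Galois conjugates of $f(t_n)$ tends to $1$. This contradicts $f(t_n)=0$. Hence the $t_n$ are Zariski dense in $\mathbb T'$.

**Conclusion.** By (F3), the elements of $\mathbb T$ that translate the image of $N^\natural y_1$ into $Z$ form a Zariski closed set. By (2) it contains every $t_n$, hence all of $\mathbb T'$.

Let $U'\subset U$ be the $\mathbb Q$-subgroup corresponding to $\mathbb T'$. Since $N$ centralises $U$ and $C_1$ acts on it by scalars, $Q'=U'NC_1$ is a connected $\mathbb Q$-group containing $P_1$. We have
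$$Q'^\natural y_1=U'(\mathbb C)N^\natural y_1\subset\tilde Z .$$
By (F4), its image is special. By (2), that image contains every $M_n$. This proves Theorem 2, and with it Theorem 1. ∎
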